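\documentclass{amsart}
\usepackage{amsmath,amssymb,longtable,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Aut{\operatorname{Aut}}
\def\Cl{\operatorname{Cl}}
\def\rk{\operatorname{rk}}
\def\conv{\operatorname{conv}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}

\begin{document}

\title[Terminal Fano threefolds with a two-torus action]{Terminal Fano threefolds with a two-torus action: $G$-Fano varieties and sharp bounds}
\author{Claude}
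\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the terminal Fano threefolds with an effective two-torus action whose invariant divisor class group has rank one. This extends the classification of Bechtold, Hausen, Huggenberger and Nicolussi to the equivariant setting and to arbitrary fields of characteristic zero, and it adds 38 families to their 47. With no assumption on the Picard number or on $\QQ$-factoriality, we show that the Cox ring has at most two relations, that its exponents are at most six and that the class group has rank at most eleven. All three bounds are sharp.
\end{abstract}

\maketitle

\section{The main results}

We study complex Fano threefolds $X$ with terminal singularities and an effective action of a two-dimensional torus $T$. The toric ones were listed by Kasprzyk~\cite{Ka}. In the non-toric case, Bechtold, Hausen, Huggenberger and Nicolussi~\cite[Thm.~1.1]{BHHN} found the 47 families that are $\QQ$-factorial of Picard number one, that is, have $\rk\Cl(X)=1$. Nicolussi~\cite{Ni} then proved $\rk\Cl(X)\le 3$ for the non-toric $X$ without contractible divisors, and he listed the twelve further $\QQ$-factorial ones among them.

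The minimal model program over a non-closed field, or with a finite group action, leads to a larger class than that of~\cite{BHHN}: only the invariant part of the geometric class group has rank one. We call $X$ \emph{$G$-Fano} if $\rk\Cl(X)^G=1$ holds for a subgroup $G\subseteq\Aut(X)$. The toric $G$-Fano threefolds were determined by Sarikyan~\cite{Sa}. Our first result settles the case of a two-torus.

The Cox ring of a non-toric $X$ is defined by $s-2$ trinomials, formed from $s\ge3$ monomials in disjoint sets of variables~\cite{HS}. By the \emph{type} of $X$ we mean the exponent vectors of these monomials, followed by the number of remaining variables, if there are any.

\begin{theorem}\label{thm:class}
A non-toric terminal Fano threefold $X$ with an effective two-torus action is $G$-Fano for some $G\subseteq\Aut(X)$ if and only if it belongs to one of the 47 families of~\cite[Thm.~1.1]{BHHN} or to the following table. The coordinates are $x,y,z,t,u,w$, in this order.
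{\small
\begin{longtable}{rlllcc}
\toprule
No. & Ambient space & Equations & Type & $\rk\Cl$ & $(-K_X)^3$\\
\midrule
\endhead
1 & $\PP(2,2,1,1,1)$ & $xy=F_4(z,t)$ & $11,11,11,11;1$ & 4 & 27\\
2 & & $xy=u(z^3-t^3)$ & $11,11,11;2$ & 4 &\\
3 & & $xy=F_2(zt,u^2)$ & $11,11,11,2$ & 2 &\\
4 & & $xy=zt(zt+u^2)$ & $1111,11,2$ & 3 &\\
5 & & $xy=zu(zt+u^2)$ & $111,22,11$ & 3 &\\
6 & & $xy=z(z^2t+u^3)$ & $221,11,3$ & 2 &\\
7 & & $xy=t(z^2t+u^3)$ & $211,11,3$ & 2 &\\
8 & & $xy=u(z^2t+u^3)$ & $33,21,11$ & 2 &\\
\midrule
9 & $\PP(2,2,1,1,1)/\mu_2$ & $xy=F_2(zt,u^2)$ & $11,11,11,2$ & 2 & $27/2$\\
10 & & $xy=F_2(z^2,u^2)$ & $11,11,2,2;1$ & 2 &\\
\midrule
11 & $\PP(3,3,1,1,2)$ & $xy=F_3(zt,u)$ & $11,11,11,11$ & 3 & $64/3$\\
12 & & $xy=F_3(z^2,u)$ & $11,11,11,2;1$ & 3 &\\
13 & & $xy=u(u^2+z^3t)$ & $31,22,11$ & 2 &\\
\midrule
14 & $\PP(3,3,1,2,2)$ & $xy=t^3-u^3$ & $11,11,11;1$ & 3 & $125/6$\\
15 & & $xy=F_3(z^2,u)$ & $11,11,11,2;1$ & 3 &\\
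16 & & $xy=t(u^2-z^4)$ & $11,11,2;2$ & 3 &\\
17 & & $xy=t(tu+z^4)$ & $111,11,4$ & 2 &\\
18 & & $xy=t(z^2t+u^2)$ & $211,11,2$ & 2 &\\
19 & & $xy=u(z^2t+u^2)$ & $22,21,11$ & 2 &\\
\midrule
20 & $\PP(1,2,1,1,1)$ & $xy=z^3-t^3$ & $11,11,11;1$ & 3 & $81/2$\\
21 & $\PP(1,3,1,1,2)$ & $xy=u^2-z^4$ & $11,11,2;1$ & 2 & $128/3$\\
22 & & $xy=u^2-z^2t^2$ & $11,11,11$ & 2 &\\
23 & $\PP(1,3,1,2,2)$ & $xy=u^2-z^4$ & $11,11,2;1$ & 2 & $125/3$\\
24 & $\PP(2,4,1,1,3)$ & $xy=u^2-z^6$ & $11,11,3;1$ & 2 & $125/4$\\
25 & & $xy=u^2-z^4t^2$ & $21,11,11$ & 2 &\\
26 & $\PP(2,4,1,3,3)$ & $xy=u^2-z^6$ & $11,11,3;1$ & 2 & $343/12$\\
27 & $\PP(3,5,1,2,4)$ & $xy=u^2-z^8$ & $11,11,4;1$ & 2 & $343/15$\\
28 & & $xy=u^2-z^4t^2$ & $21,11,11$ & 2 &\\
29 & & $xy=u^2-t^4$ & $11,11,2;1$ & 2 &\\
\midrule
30 & $\PP^4$ & $xyz=t^3-u^3$ & $111,111,111$ & 5 & 24\\
31 & $\PP(1,1,2,1,2)$ & $xyz=u^2-t^4$ & $111,111,2$ & 3 & 27\\
32 & $Q$ & $xy=u^2-\lambda w^2$ & $11,11,11,11$ & 3 & 32\\
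33 & & $xy=u(u-w)$ & $1111,11,11$ & 4 &\\
34 & & $xy=zu$ & $111,111,11$ & 4 &\\
35 & $Q/\mu_2$ & $xy=u^2-w^2$ & $1111,2,2$ & 2 & 16\\
36 & & $xy=zu$ & $111,22,2$ & 2 &\\
37 & $W$ & none & $11,11,11$ & 2 & 48\\
38 & $W/\mu_3$ & none & $11,11,11$ & 2 & 16\\
\bottomrule
\end{longtable}}
\noindent
An empty entry repeats the one above it. The binary form $F_k$ has $k$ distinct linear factors, none of which is an argument, and $\lambda\ne0,1$. The quadric $Q\subseteq\PP^5$ is $zt=u^2-w^2$. The group $\mu_2$ negates $x,y,u$ in Nos.~9, 10 and $x,y,w$ in Nos.~35, 36. Finally, $W$ is the variety of full flags in $\CC^3$, on which $\mu_3$ acts by $\operatorname{diag}(1,\zeta,\zeta^2)$.

Varieties from different lines are not isomorphic, and $G$ can always be chosen finite.
\end{theorem}

\begin{corollary}\label{cor:field}
Let $X$ be a geometrically integral terminal $\QQ$-factorial Fano threefold of Picard number one over a field $\Bbbk$ of characteristic zero. Suppose that a two-dimensional $\Bbbk$-torus, split or not, acts effectively on $X$. Then $X_{\overline\Bbbk}$ is toric or belongs to one of the 85 families of Theorem~\ref{thm:class}. Each family occurs for a suitable $\Bbbk$.
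\end{corollary}

Nos.~30, 32--34 and 37 are del Pezzo threefolds, which are treated in general in~\cite{Pr}, and Nos.~37, 38 appear in~\cite{Ni}. Our second result concerns all terminal Fano threefolds with a two-torus action.

\begin{theorem}\label{thm:bounds}
Let $X$ be any non-toric terminal Fano threefold with an effective two-torus action.
\begin{enumerate}
\item[(i)] The Cox ring of $X$ has at most two relations.
\item[(ii)] All exponents in these relations are at most six.
\item[(iii)] We have $\rk\Cl(X)\le 11$.
\end{enumerate}
Each of the three bounds is attained.
\end{theorem}

We do not obtain a list of all the varieties covered by Theorem~\ref{thm:bounds}. The proofs combine the anticanonical complex of~\cite{BHHN} with parity arguments and the classification of terminal singularities. The only computer-assisted input is~\cite[Thm.~1.1]{BHHN}. We use from that list that its largest exponent is six, and that its only entry with two relations has type $11,11,2,2$.

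\tableofcontents

\section{The anticanonical complex}

We need the description of the anticanonical complex from~\cite[Thm.~1.4 and Cor.~4.10]{BHHN} also for non-$\QQ$-factorial and for affine varieties; compare~\cite[Sec.~3]{ABHW}. We derive it directly in the form used below.

\begin{setting}\label{set:data}
Let $M$ and $N$ be the lattices of characters and one-parameter subgroups of $T$. Let $X$ be a normal $T$-threefold with an equivariant birational map to $T\times\PP^1$. An invariant prime divisor over $X$ is given by a point $p\in\PP^1$ and a primitive vector $(n,x)\in\ZZ_{\ge0}\times N$, where $p$ is irrelevant if $n=0$. The order of $g\chi^u$ along it is $n\operatorname{ord}_p(g)+\langle u,x\rangle$. We call $n$ the \emph{height}.

The divisors lying on $X$ define the \emph{data} of $X$. Those of height zero give a set $H\subseteq N$. The others give sets $V_p\subseteq N_\QQ$ of quotients $v=x/n$. We call $l(v):=n$ the \emph{multiplicity} of $v$ and write $\hat v:=(n,x)$. We assume that all $V_p$ are non-empty, as is the case for complete~$X$.

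An element $v$ is \emph{multiple} if $l(v)>1$. A point $p$ is \emph{multiple} if $V_p$ has a multiple element, and \emph{reduced} otherwise. It is \emph{special} if it is multiple or $|V_p|>1$. Let $s$ and $\mu$ be the numbers of special and of multiple points. A change of the birational map translates the $V_p$ by lattice vectors of sum zero. We arrange $V_p=\{0\}$ for non-special $p$.
\end{setting}

For complete $X$, the data are the columns of the matrix $P$ of~\cite[Constr.~3.1]{BHHN}. By~\cite{HS}, together with the special points they determine the graded Cox ring, and hence they determine $X$ if it is Fano. The variety is non-toric if and only if $s\ge3$, the exponents are the multiplicities, and
\begin{equation}\label{eq:rank}
\rk\Cl(X)=\sum_p(|V_p|-1)+|H|-1.
\end{equation}

\begin{definition}
A \emph{selection} $\sigma$ is a choice of one $v_p\in V_p$ for each $p$. Set
$$
s_\sigma:=\sum_p v_p,\qquad \ell_\sigma:=2-\sum_p\Bigl(1-\frac1{l(v_p)}\Bigr).
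$$
If all $\ell_\sigma$ are positive, we put $c_\sigma:=s_\sigma/\ell_\sigma$ and
$$
C:=\conv(0,c_\sigma;\ \sigma),\qquad L:=\conv(C,H),\qquad A_p:=\conv(0\times L,\ \hat v;\ v\in V_p).
$$
These $L$ and $A_p$ are the \emph{lineality part} and the \emph{leaves} of the anticanonical complex. The data are \emph{admissible} if all $\ell_\sigma$ are positive, $0$ is interior to $L$, and the following holds for every $p$:
\begin{itemize}
\item[$(*)$] A convex combination of the points $0$, $(0,c_\sigma)$, $(0,h)$ and $\hat v$, where $h\in H$ and $v\in V_p$, is a non-zero lattice point only if it consists of a single $(0,h)$ or a single $\hat v$.
\end{itemize}
\end{definition}

In particular, $(*)$ says that $C$ contains no non-zero lattice point.

\begin{proposition}\label{prop:crit}
The data of a terminal Fano threefold are admissible. Conversely, if $-K_X$ is $\QQ$-Cartier and semiample, all $\ell_\sigma$ are positive and $(*)$ holds, then $X$ is terminal.
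\end{proposition}

\begin{proof}
A semi-invariant rational section of $-jK_X$ has a weight $ju$ and defines a divisor $j\sum d_p\,p$ on $\PP^1$, where $\sum d_p=2$. On a model containing the divisor given by $p$ and $(n,x)$, its order along that divisor is $j(1+n(d_p-1)+\langle u,x\rangle)$. Thus the regular sections correspond to the rational points $(u,d)$ of the set $B$ defined by
$$
\langle u,h\rangle\ge-1\quad(h\in H),\qquad d_p-1+\langle u,v\rangle\ge-1/l(v)\quad(v\in V_p).
$$
By semiampleness, a divisor with centre on $X$ has log discrepancy equal to the maximum of $-n(d_p-1)-\langle u,x\rangle$ on $B$. The projection of $B$ to $M_\QQ$ is given by $\langle u,h\rangle\ge-1$ and $\langle u,s_\sigma\rangle\ge-\ell_\sigma$. If all $\ell_\sigma$ are positive, the set of pairs $(d_p-1,u)$, enlarged by the ray through $(1,0)$, is therefore the dual of $A_p$. So the log discrepancy is at most one if and only if $(n,x)\in A_p$. An equivariant resolution now gives the second assertion.

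Let $X$ be terminal and Fano. The projection of $B$ is bounded, and it contains $0$ in its interior because the log discrepancies at height zero are positive. So $\ell_\sigma\ge0$, with equality only if $s_\sigma=0$. In that case $u$ would determine $d$, which contradicts the bigness of $-K_X$. Thus $\ell_\sigma>0$, and $0$ is interior to $L$. By terminality, the non-zero lattice points of $A_p$ are the $(0,h)$ and the $\hat v$.

Take one of these points, with divisor $D$. By ampleness, there is a semi-invariant section that does not vanish along $D$, but vanishes along all other divisors from $H$ and from the special $V_p$, and along one further non-special fibre. Its linear form $(d_p-1,u)$ equals $-1$ at the chosen point and exceeds $-1$ at all the other points named in $(*)$. This proves $(*)$.
\end{proof}

\begin{remark}\label{rem:adm}
We use the following facts on admissible data.
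\begin{enumerate}
\item[(i)] The elements of $V_p$ of multiplicity $l$, multiplied by $l$, are the vertices of a polygon without further lattice points. This is a point, a primitive \emph{segment}, a unimodular \emph{triangle}, or a parallelogram of area one, which we call a \emph{square}.
\item[(ii)] We may \emph{split} a reduced point with a square into two points carrying its two sides. The data remain admissible.
\item[(iii)] Condition $(*)$ is preserved by passing to subsets of $H$ and non-empty subsets of the $V_p$.
\item[(iv)] Admissible data with $s\ge3$ for which~\eqref{eq:rank} equals one define a Fano threefold by~\cite[Constr.~3.4]{BHHN}. It is terminal, so it belongs to the list of~\cite{BHHN}.
\end{enumerate}
\end{remark}

\section{Hypersurfaces $xy=f$}

\begin{construction}\label{con:hyp}
Let $e\in N$ be primitive, and let $\xi,\eta$ be coordinates on $N$ with $e=(1,0)$. Consider data with $V_p=\{0,e\}$ for $p=p_1,\dots,p_k\in\CC^*$ and $V_p=\{0\}$ for all other $p\in\CC^*$. Suppose that the vectors
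$$
\hat v\quad(v\in V_0),\qquad(0,h)\quad(h\in H),\qquad(-l(v),l(v)v)\quad(v\in V_\infty)
$$
fall into $n$ \emph{clusters}. The $j$-th cluster is either a single vector $a_j=(h_j,\xi_j,\eta_j)$, and then we set $\pi_j:=0$, or a \emph{twin pair} $a_j,\ a_j+(0,e)$, and then we set $\pi_j:=1$. Assume $k+\sum\pi_j\ge1$. Put
$$
M_\pm:=\prod_j z_j^{\max(\pm h_j,0)},\qquad f:=\prod_j z_j^{\pi_j}\prod_{i=1}^k(M_+-p_iM_-).
$$
Let $K$ be the quotient of $\ZZ^n$ by the two vectors $(h_j)_j$ and $(\eta_j)_j$, and let $\gamma_j\in K$ be the classes of the basis vectors. We grade $R:=\CC[x,y,z_1,\dots,z_n]/\langle xy-f\rangle$ by
$$
\deg z_j:=\gamma_j,\qquad\deg x:=\alpha:=-\sum\xi_j\gamma_j,\qquad\deg y:=\beta:=\deg f-\alpha.
$$
\end{construction}

\begin{lemma}\label{lem:hyp}
Let $U$ be a normal $T$-threefold with these data, and let $D_j$ be the sum of the divisors of the $j$-th cluster. Then $\gamma_j\mapsto[D_j]$ embeds $K$ into $\Cl(U)$, and $R\cong\bigoplus_{[D]\in K}\Gamma(U,\mathcal O(D))$.
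\end{lemma}

\begin{proof}
Let $q$ be the coordinate of $\PP^1$. The ring of functions on $U\setminus\bigcup D_j$ has as a basis the Laurent monomials in $q,\chi^\eta$, multiplied by a non-negative power of either $\chi^\xi$ or $\chi^{-\xi}\prod(q-p_i)$. The space of sections of $\sum b_jD_j$ is spanned by part of this basis. Substitute
$$
q=\prod z_j^{h_j},\qquad\chi^\eta=\prod z_j^{\eta_j},\qquad\chi^\xi=x\prod z_j^{\xi_j},
$$
and multiply by $\prod z_j^{b_j}$. That part of the basis then becomes the set of monomials of degree $\sum b_j\gamma_j$ not divisible by $xy$. Since $k+\sum\pi_j\ge1$, a semi-invariant function whose divisor is a combination of the $D_j$ is a scalar times a monomial in $q,\chi^\eta$. This gives the injectivity.
\end{proof}

\begin{remark}\label{rem:conv}
The construction can be reversed. The coordinate divisors of the normal hypersurface $\Spec R$ induce the given primitive valuations on the fractions of degree zero. So the quotient maps below are unramified in codimension one.

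If $n=2$ and $K$ is finite, then $\Spec R_0$ is $\QQ$-Gorenstein and has the given data. If $n=3$ and $K$ has rank one, we call the image of a degree in $K/\text{torsion}=\ZZ$ its \emph{weight}. If all five weights are positive, then $\Proj R$ is a Fano threefold with the given data. In any case, inverting a variable of non-zero weight and taking degree zero gives an affine $\QQ$-Gorenstein threefold. Its data arise by deleting the divisors of that variable.
\end{remark}

We quote the part of the classification of terminal singularities that we need; see~\cite{MS,Mo} and~\cite[Secs.~5, 6]{Re}. Let a finite abelian group with character group $E$ act diagonally, and freely in codimension one.
\begin{itemize}
\item[(T1)] The quotient of $\CC^3$ is terminal if and only if each of the three degrees generates $E$ and two of them add up to zero.
\item[(T2)] Let $g(z,u)$ be reduced, of order at least two at the origin. If the quotient of $xy=g$ is terminal, then, up to exchanging $z$ and $u$, one of the following holds.
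\begin{itemize}
\item[(a)] We have $\deg g=\deg u=0$, and each of the degrees of $x,y,z$ generates $E$. Conversely, this condition implies terminality.
\item[(b)] We have $E\cong\ZZ/4\ZZ$ with degrees $(1,1,3,2)$, and $g$ contains $z^2$ and an odd power of $u$. In this case $g$ has only one branch.
\end{itemize}
\end{itemize}

\begin{proposition}\label{prop:hyp}
Let $X$ be a non-toric terminal Fano threefold with $\rk\Cl(X)\ge2$ and data as in Construction~\ref{con:hyp}, where $n=3$. Suppose that $K$ has rank one and contains an ample class. If $\alpha=\beta$, or if all $\pi_j$ vanish, then $X$ is one of Nos.~1--29.
\end{proposition}

\begin{proof}
We have $X=\Proj R$. By~\eqref{eq:rank}, the number $k+\sum\pi_j$ of factors of $f$ is at least two. As $X$ is not toric, $f$ has no linear term. At a coordinate point, $X$ is the quotient of the slice where that coordinate equals one, and $E$ is $K$ modulo its degree. We write $P_x,P_y,P_i$ for the coordinate points. By (T1) at $P_x$,
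\begin{equation}\label{eq:Px}
K=\ZZ\alpha+\ZZ\gamma_i\ \text{ for all } i,\qquad\gamma_i+\gamma_j\in\ZZ\alpha\ \text{ for some } i\ne j.
\end{equation}
The same holds for $\beta$.

\smallskip
\emph{Case $\alpha=\beta$.} Let $a,c_i$ be the weights of $\alpha,\gamma_i$, and let $o$ be the order of the torsion of $K$. The group $K/\ZZ\gamma_i$ has order $oc_i$ and is generated by $\alpha$. If $oc_i\ge3$, then $\deg f=2\alpha$ is non-zero in this group. So $P_i$ lies on $X$, and either the slice is smooth or (T2b) holds. In both cases the other two indices can be named $j,j'$ so that $z_j$ occurs in $f$ and
\begin{equation}\label{eq:cong}
\gamma_j\equiv2\alpha,\qquad\gamma_{j'}\equiv-\alpha\pmod{\gamma_i}.
\end{equation}

Suppose that the largest weight $c:=c_3$ is at least three, with $j=2$ and $j'=1$. Then $c_1,c_2<c$, and $a$ divides the sum of two of the $c_i$. Hence
$$
a\in\{c-c_1,\,2c-c_1\},\qquad c_2\in\{c-2c_1,\,2c-2c_1\}.
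$$
The combination $a=c-c_1$, $c_2=2a$ makes $z_2$ a linear term of $f$. In the combination $a=2c-c_1$, $c_2=c-2c_1$, the weight $a$ exceeds all sums of two $c_i$. The other two combinations give $a=c_1+c_2$, with $c_1,c_2$ coprime. Then~\eqref{eq:cong} cannot hold modulo $c_1\ge3$ or modulo $c_2\ge3$. So $(a;c_1,c_2,c)$ is $(2;1,1,3)$, $(3;1,2,4)$ or $(3;2,1,5)$, and $f=z_3A+B$ with $A,B\in\CC[z_1,z_2]$.

If the slice at $P_3$ is smooth, we may take $A=z_2$. As $f$ is reducible, a homogeneous coordinate change gives $f=z_2z_3$, and $X$ is toric. In case (T2b), we have $A=z_1^2$, and $z_2^3$ occurs in $B$, so $f$ is irreducible. Both are excluded, and thus all $c_i\le2$.

If $a=1$, then $f$ is a product of two homogeneous linear forms and $X$ is toric. By~\eqref{eq:Px}, the remaining weights are $(2;1,1,1)$, $(3;1,1,2)$ and $(3;1,2,2)$.

Suppose $o\ge2$. For $a=3$, apply~\eqref{eq:cong} to the variables of weight two. It forces the weights $(3;1,2,2)$, and then $\alpha+\gamma_1=2\gamma_2=2\gamma_3$ and $2\alpha=2\gamma_2+\gamma_3=\gamma_2+2\gamma_3$. This gives $K=\ZZ\gamma_1$, a contradiction. For $a=2$ and $o\ge3$, adding the congruences~\eqref{eq:cong} gives $\gamma_j+\gamma_{j'}=\alpha$ for all pairs, and again $K=\ZZ\gamma_1$. For $a=o=2$, condition~\eqref{eq:Px} gives the grading of Nos.~9 and 10.

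It remains to list $f$. The monomials $M_\pm$ are coprime, and $M_+/M_-$ is primitive among the monomials of degree zero.
\begin{itemize}
\item For $\PP(2,2,1,1,1)$, the pair $M_\pm$ is $(z,t)$, $(zt,u^2)$ or $(z^2t,u^3)$. The reducible quartics $f$ are Nos.~1--8.
\item For $\PP(2,2,1,1,1)/\mu_2$ and $\PP(3,3,1,1,2)$, the stabilizer of $P_u$ negates all four other coordinates and fixes $f$. By (T2), we have $P_u\notin X$. So $u^4$, respectively $u^3$, occurs in $f$. In the first case $f$ is also even in $u$. This leaves Nos.~9--13.
\item For $\PP(3,3,1,2,2)$, the polynomial $f$ is a cubic in $z^2,t,u$ that is not divisible by $z^2$. The pair $M_\pm$ is $(t,u)$, $(z^2,u)$, $(tu,z^4)$ or $(z^2t,u^2)$. This gives Nos.~14--19.
\end{itemize}

\emph{Case $\alpha\ne\beta$.} Now all $\pi_j$ vanish and $k\ge2$. We claim that $\delta:=\deg M_\pm$ is a multiple $n_i\gamma_i$ of each $\gamma_i$. One of $M_\pm$ is a power of a single variable, so the claim is clear for that variable, and for any $i$ with $P_i\notin X$. If $P_i\in X$, then the local equation has at least two branches. By (T2a), $\gamma_i$ divides another $\gamma_j$, and hence it divides the degree of the monomial containing $z_j$.

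We may assume that $\beta$ has at least the weight of $\alpha$. As $\alpha+\beta=k\delta$, it then has at least the weight of $\delta$. By~\eqref{eq:Px}, we may assume $\gamma_1+\gamma_2\in\{\beta,2\beta\}$ and $n_1\le n_2$. The value $2\beta$ forces $k=2$ and $n_1=n_2=1$, and so $\alpha=\beta$. The value $\beta$ with $n_1\ge2$ forces $k=n_1=n_2=2$, and again $\alpha=\beta$. Hence $n_1=1$ and $\beta=(m+1)\gamma_2$, where $m:=n_2$. By~\eqref{eq:Px}, we have $K=\ZZ\gamma_2$, and the weights are
$$
((k-1)m-1,\ m+1;\ m,1,c),\qquad c\mid m.
$$
From $\alpha<\beta$ we get either $k=3$ and $m=1$, which is No.~20, or $k=2$. In the second case,~\eqref{eq:Px} says that $m-1$ divides $2$ or $c+1$. So $m\in\{2,3\}$ or $(m,c)=(4,2)$. Some variable $u$ of weight $m$ occurs in $f$: if $z_1$ does not, then (T2a) at $P_1$ gives $c=m$. Completing the square gives $f=u^2-M^2$. Here $M$ is a monomial of weight $m$ in the other two variables, and it is not a variable. These are Nos.~21--29.
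\end{proof}

\section{Bounds for arbitrary Picard number}

In this section the data are admissible and $s\ge3$. The first lemma refines the use of platonic triples in~\cite[Prop.~5.3]{BHHN} and~\cite[Sec.~2]{Ni}.

\begin{lemma}\label{lem:three}
If $\mu\ge3$, then $s=3$ and $H=\emptyset$. Each special $V_p$ has exactly one multiple element. These three elements have multiplicity two and sum zero.
\end{lemma}

\begin{proof}
Take a selection $\sigma$ with at least three multiple entries. Since $\ell_\sigma>0$, there are exactly three, with multiplicities $(l,2,2)$ or $(l,3,2)$, where $3\le l\le5$ in the second case. In the second case $c_\sigma\in N$, so $s_\sigma=0$. This is impossible, because one multiplicity is coprime to the other two.

In the first case $c_\sigma=lv+lv'$, where $l(v)=l$ and $2v'\in N$. The segment from $\hat v$ to $(0,c_\sigma)$ has a lattice point of height $l-2$. So $l=2$ and $s_\sigma=0$. As this holds for every such selection, there is only one, and hence $s=3$. The three vectors $2v$ represent all non-zero classes of $N/2N$. For $h\in H$, the midpoint of $(0,h)$ and one of the $\hat v$ would violate $(*)$.
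\end{proof}

\begin{setting}\label{set:two}
Let $\mu\le2$. We place the multiple points at $0$ and $\infty$, starting with $0$. Those of $0,\infty$ that are not multiple are taken non-special. Put $\Delta:=\sum_{p\ne0,\infty}\conv V_p$. For $v\in V_0$ and $v'\in V_\infty$ we write
$$
l:=l(v),\qquad m:=l(v'),\qquad\tau:=\frac{lm}{l+m}.
$$
Then $\tau(v+v'+\Delta)\subseteq C$. For $\delta\in\Delta$, the segment from $\hat v$ to
$$
b(v',\delta):=(-m,\ m(v'+\delta))
$$
meets height zero in $\tau(v+v'+\delta)$. So $(*)$ also applies to convex combinations of non-negative height that involve points $b(v',\delta)$. For a fixed lattice point $\delta$ it applies at negative heights too, because $(n,x)\mapsto(-n,x+n\delta)$ takes these to $A_\infty$.

Condition $(*)$ is preserved if we replace the $V_p$ with $p\ne0,\infty$ by primitive lattice segments whose sum lies in $\Delta$. Given a primitive $e\in N$, we denote by $\eta$ a primitive form vanishing on $e$. Its values are called \emph{levels}, and its fibres in a polygon are called \emph{rows}. Lengths of rows are measured in units of $e$. A row of $C$ has length less than two at level zero, and length less than one at any other integral level.
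\end{setting}

\begin{remark}\label{rem:centre}
Let $\mu=1$, let $v\in V_0$ be multiple, and let $I\subseteq\Delta$ be a lattice segment of length two in direction $e$. Then $\tau(v+I)$ is not at level zero. Otherwise it would be an interval of length $2l/(l+1)$, with ends in $\frac1{l+1}\ZZ$, that contains no non-zero integer. Such an interval is centred at $0$, which forces $v\in N$.
\end{remark}

\begin{lemma}\label{lem:parity}
Let $\mu=0$, and let $\Delta$ be two-dimensional.
\begin{enumerate}
\item[(i)] Let $w_1,w_2,w_3$ be primitive and not all parallel. Let $Z\subseteq\Delta$ be a lattice translate of $\sum[0,w_i]$, with centre $c$. Up to signs and order, one of the following holds:
\begin{enumerate}
\item[(a)] $w_1+w_2+w_3=0$ and $c=0$;
\item[(b)] $w_1=w_2$, $\det(w_1,w_3)=1$ and $c=\pm w_3/2$;
\item[(c)] $w_1=w_2$, $\det(w_1,w_3)=2$ and $c=\pm w_1/2$.
\end{enumerate}
\item[(ii)] If $s\ge4$, then $s=4$ and all special $V_p$ are segments. They are either $w,w,w,w'$ with $\det(w,w')=2$, or $w,w,w',w'$ with $\det(w,w')=1$ and $\Delta$ centred at $0$.
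\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Delta\cap2N\subseteq\{0\}$. Congruences are taken modulo $2N$.

Suppose $w_1=w_2=e$. All rows of $Z$ have length two, so no non-zero even level occurs. The range of levels is thus $\pm[0,1]$ or $[-1,1]$. The row at level zero gives (b) in the first case and (c) in the second.

Now let the $w_i$ be pairwise non-parallel. If they are not all congruent, then two of the eight points $c+\sum\pm w_i/2$ lie in $2N$, and so both vanish. For pairwise incongruent $w_i$ this gives (a). If $w_1\equiv w_2\not\equiv w_3$, it gives $w_1=\pm w_2$, which is excluded.

Finally, let all $w_i$ be congruent. The parallelogram with sides $w_1,w_2$ and centre $o:=c-w_3/2\in N$ contains $o\pm e$ and $o\pm e'$ for some basis $e,e'$. Together with their translates by $w_3$, these points cover twice each class other than those of $o$ and $o+w_3$. Hence $0\in\{o,o+w_3\}$, that is, $c=\pm w_3/2$. Likewise $c=\pm w_2/2$, a contradiction. This proves (i).

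For (ii), take edges of three different $V_p$ that are not all parallel. The centre $c$ runs through a translate of the sum of the other $V_p$, and by (i) it takes at most two values. So $s=4$, and the fourth set is the segment $w_3$ in case (b) and $w_1$ in case (c). If some $V_p$ were two-dimensional, the other three would therefore be parallel segments $w$. An edge $w_3$ of $V_p$ with odd $\det(w,w_3)$ puts us in case (b) and gives $w=\pm w_3$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:four}
We have $s\le4$.
\end{proposition}

\begin{proof}
Assume $s\ge5$. Then $\mu\le2$, and $k:=s-\mu\ge3$.

First let $\Delta$ be two-dimensional. Lemma~\ref{lem:parity} excludes $\mu=0$. If $\mu=2$, we can choose $\tau\ge1$, so $C$ contains a translate of $\Delta$. It then contains two translates of a lattice parallelogram that differ by a non-zero lattice vector. Hence it contains two lattice points, which is impossible.

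Let $\mu=1$, take a multiple $v$, and choose edges $w_1,\dots,w_4$ of four summands, not all parallel. We may assume $w_1\equiv w_2$ modulo $2N$. Then $[0,w_1]+[0,w_2]$ contains a lattice segment of length two along a diagonal, and we can choose its direction $e$ not parallel to both $w_3$ and $w_4$. So $\Delta$ contains a lattice translate $Z$ of $[0,2e]+[0,w_3]+[0,w_4]$.

All rows of $\tau(v+Z)$ are longer than one, so no non-zero integral level occurs. The range of levels has ends in $\frac1{l+1}\ZZ$ and length $D\tau$, where $D:=|\eta(w_3)|+|\eta(w_4)|\ge1$. It therefore contains $0$, and $D\le2$. Since $3\tau\ge2$, neither $w_3$ nor $w_4$ is parallel to $e$. So $D=2$ and the range is $[-\tau,\tau]$. The middle row contradicts Remark~\ref{rem:centre}.

Now let $\Delta$ be a segment of length $k$ in direction $e$. Each $I=\tau(v+v'+\Delta)$ has length $k\tau\ge3/2$. Its level $\lambda$ satisfies $|\lambda|<1$. Otherwise $\conv(0,I)$ would have a row of length $k\tau\lfloor|\lambda|\rfloor/|\lambda|\ge1$ at a non-zero integral level. For this estimate, note that either $k\tau\ge2$, or $k\tau=3/2$ and $2\lambda\in\ZZ$.

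Choose $v,v'$ so that $\mu$ of them are multiple. Then $k\tau>2$, so $\lambda\ne0$. We may assume $\lambda=r/(l+m)$ with an integer $0<r<l+m$. Some other segment $I'$, or some $h\in H$, has negative level.

A segment $I'$ of length at least two gives a row of length at least two at level zero. A shorter $I'$ has length $3/2$ and level $-1/2$, and then $\mu=2$ and $I$ has length at least three. The row at level zero has length at least $\frac32(1+\lambda)/(\lambda+\frac12)>2$. Both cases are impossible.

So take $h\in H$ at level $-c<0$, and put $n:=c(l+m)+r$. The row of $\conv(h,I)$ at level zero has length $cklm/n$, has ends in $\frac1n\ZZ$, and contains no non-zero integer. Thus $cklm\le2n-2$, which gives
$$
0<klm-2(l+m)\le c\bigl(klm-2(l+m)\bigr)\le2(r-1)\le2(l+m)-4.
$$
For $\mu=0$ this says $k\le4$, contrary to $s\ge5$. For $\mu=2$ it forces $l=m=2$ and $r=3$, but then $r$ must be even. For $\mu=1$ it forces $k=4$, $c=1$ and $r=l$, and the row is centred at $0$. An end $\delta$ of $\Delta$ then satisfies $l(v+\delta+h)=\pm2le$, so $v\in N$. This is a contradiction.
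\end{proof}

\begin{lemma}\label{lem:square}
Let $\mu=2$, and let $\Delta$ be two-dimensional. Then $\Delta$ is a unimodular triangle or a square. If it is a square, then $V_0$ and $V_\infty$ have unique multiple elements $v,v'$. Both have multiplicity two, and $-(v+v')$ is the centre of $\Delta$.
\end{lemma}

\begin{proof}
Let $Z\subseteq\Delta$ be a lattice parallelogram with primitive sides, and let $v,v'$ be multiple. As $\tau\ge1$, the set $\tau(v+v'+Z)$ contains a lattice point, which must be $0$. It is an interior point, since otherwise a translate of it by a side of $Z$ would lie in the set too. By Remark~\ref{rem:adm}(iv), the elements $v,v'$ and the two sides define an entry of~\cite[Thm.~1.1]{BHHN} with two relations. So $l=m=2$ and $\tau=1$. It follows that $Z$ is a square with centre $-(v+v')$.

There are at most two summands of $\Delta$. If there were two and one of them were two-dimensional, we would find two such $Z$ with different centres.
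\end{proof}

The next proof adapts the count modulo two that bounds the number of vertices in the toric case~\cite{Ba}.

\begin{proposition}\label{prop:rank}
The rank~\eqref{eq:rank} is at most eleven.
\end{proposition}

\begin{proof}
If $\mu=3$, then $H=\emptyset$ and $|V_p|\le5$, which suffices. Otherwise put $d:=\sum_{p\ne0,\infty}(|V_p|-1)$. For a fixed lattice point $\delta\in\Delta$, consider the primitive vectors $\hat v$, $(0,h)$ and $b(v',\delta)$. By $(*)$, two of them are congruent modulo two only if they are opposite. In particular, at most six have even height.

Let $\mu=0$. By Lemma~\ref{lem:parity}(ii) and splitting, $s=4$ allows only segments, and a square is accompanied by two segments. So $d\le6$, and the rank is $d+|H|-1\le11$.

Let $\mu=1$, and let $j$ be the number of classes in $N/2N$ that contain two lattice points of $\Delta$. The $\hat v$ of odd height are pairwise incongruent and avoid these classes. So the rank is at most $8-j+d$, and we need $d\le j+3$. The sum of a two-dimensional summand and another summand has at least five lattice points, so $d\ge4$ implies $j\ge1$. By Proposition~\ref{prop:four} and splitting, $d\ge5$ leaves two cases. For a square and a triangle we have $d=5$, and adding the second side of the square last shows $j\ge2$. For two triangles and a further segment or triangle we have $d\le6$, and adding a triangle last shows $j\ge3$.

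Let $\mu=2$, and let $n$ be the number of our vectors. The rank is $n+d-3$. The vector of a multiple element has no opposite. Otherwise $l=m\ge2$ and $v+v'+\delta=0$, and moving $\delta$ within $\Delta$ by a primitive $w$ gives $w\in C$. Hence $n\le12$, which settles $d\le2$. If $d\ge3$, then Lemma~\ref{lem:square} gives $d=3$, with $\Delta$ a square, and at most four vectors have even height. The sets $V_0$ and $V_\infty$ cannot both contain a square of lattice points, because a sum of three squares contains a non-zero point of $2N$. So $n\le11$.
\end{proof}

\begin{proposition}\label{prop:six}
All multiplicities are at most six.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:three}, we may assume $\mu\le2$. Suppose that $v\in V_0$ has $l\ge7$.

\emph{Step 1.} For $v'\in V_\infty$ and a primitive lattice segment $[\delta,\delta+e]\subseteq\Delta$, put $r:=lm\,\eta(v+v'+\delta)$. We claim that $r\ne0$, and that $|r|\le\max(l,m)$ if $m\ge2$.

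If $r=0$, then $\tau<2$ and so $m\le2$. The triangle with vertices $\hat v$, $b(v',\delta)$ and $b(v',\delta+e)$ lies in a plane through $0$. For $m=1$ it has normalized area $l+1$ and at most four lattice points, which contradicts Pick's formula. For $m=2$ its section at height two has length $2(l-2)/(l+2)>1$ and contains a lattice point, which contradicts $(*)$.

So $r\ne0$. By Remark~\ref{rem:conv} and Proposition~\ref{prop:crit}, the elements $v,v'$ and the segment define a terminal quotient of $xy=z^l-u^m$ by a group of order $|r|$. For $m\ge2$, (T2) shows that $|r|$ divides $l$ or $m$, or equals four.

\emph{Step 2.} Let $[\delta,\delta+ke]\subseteq\Delta$, where $k=1$ and $m\ge2$, or $k=2$ and $\mu=1$. Translate so that $\delta=0$, and assume $\eta(v+v')>0$. We claim
$$
\eta(h)\ge0\ \ (h\in H),\qquad\eta(w+v')\ge0\ \ (w\in V_0),\qquad\eta(v+w')\ge0\ \ (w'\in V_\infty).
$$
Otherwise apply Construction~\ref{con:hyp} to $v$, $v'$ and the offending element, with variables $z,u,t$. Their weights are positive. Suppose first that the weights of $x,y$ are positive too. Then $\Proj R$ is a non-toric terminal Fano threefold with an exponent $l\ge7$. This contradicts~\cite[Thm.~1.1]{BHHN} for $k=1$, and Proposition~\ref{prop:hyp} for $k=2$.

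So we may assume that $\beta$ has at least the weight $d$ of $f$. The weights of $z$ and $u$ are at most $d/7$ and $d/2$. The charts $t\ne0$ and $y\ne0$ are terminal by Proposition~\ref{prop:crit}. On the first chart, (T2) shows that $\gamma_t$ divides $\gamma_u$ or $2\gamma_z$. On the second, (T1) shows that $\beta$ divides the sum of two of $\gamma_z,\gamma_u,\gamma_t$. This forces $\gamma_t=\gamma_u$ and $\beta=2\gamma_u$. By (T1), $K=\ZZ\gamma_u$, which is impossible because $z$ has smaller weight than $u$.

\emph{Step 3.} Let $\Delta$ be a segment. Choose $v'$ multiple if $\mu=2$, and normalize as in Step~2. Since $0$ is interior to $L$, there are $w\in V_0$ and $w'\in V_\infty$ with $\eta(w+w')<0$. By Step~2, we have $\eta(v'-w')>0$, and so $\mu=2$. By Steps~1 and~2, we have $\eta(v+w')>0$. Applying Step~2 with $w'$ in place of $v'$ shows that $w'$ is not multiple. Hence
$$
r=lm\bigl(\eta(v+w')+\eta(v'-w')\bigr)\ge m+l,
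$$
which contradicts Step~1.

\emph{Step 4.} Let $\Delta$ be two-dimensional. If $\mu=2$, it is a unimodular triangle by Lemma~\ref{lem:square}. Take $v'$ multiple. The numbers $r$ of the three edges, formed with the outer normals, add up to $lm$. By Step~1, all three are positive. So $0$ is interior to $\tau(v+v'+\Delta)$, and Remark~\ref{rem:adm}(iv) gives $l\le6$.

If $\mu=1$, then $\Delta$ contains a lattice parallelogram. If its centre is not integral, it contains a square $Z$: reflect a unimodular triangle built on a primitive segment through the centre. If its centre $o$ is integral, it contains $Z=\conv(o\pm e,o\pm e')$ for a basis $e,e'$.

In both cases $\tau(v+Z)$ contains a lattice point. For the square, it is a product of two intervals of length $l/(l+1)$ with ends in $\frac1{l+1}\ZZ$. In the other case it is an $\ell^1$-ball of radius $l/(l+1)$ with centre in $\frac1{l+1}N$. Such a ball misses $N$ only if its centre is congruent to $(e+e')/2$ modulo $N$. But then the segment from $\hat v$ to $(-1,o)$ has a lattice point of height $l-2$, contradicting $(*)$.

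The lattice point found is $0$, and it is interior by Step~1. Remark~\ref{rem:adm}(iv), applied to $v$ and the two sides of $Z$, gives $l\le6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
The bounds are Propositions~\ref{prop:four}, \ref{prop:six} and~\ref{prop:rank}. The first two are attained by Nos.~26 and~7 of~\cite[Thm.~1.1]{BHHN}.

For the third, blow up the three singular points of the cubic $xyz=t^3-u^3$, whose class group has rank five. Over each point we obtain two planes, and the blow-up has only nodes. Its anticanonical system consists of the quadrics through the three points. It is free and contracts only the three joining lines. The anticanonical model is thus a terminal Fano threefold with a two-torus action, three special points and a class group of rank eleven.
\end{proof}

\section{Terminal $G$-Fano threefolds}

\begin{setting}\label{set:sym}
Let $X$ be a non-toric terminal Fano $T$-threefold with $\rk\Cl(X)\ge2$. A \emph{symmetry} of its data consists of $\varphi\in\mathrm{GL}(N)$, a permutation $p\mapsto p'$ of the special points, and vectors $b_p\in N$ of sum zero, such that
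$$
\varphi H=H,\qquad\varphi V_p+b_p=V_{p'}.
$$
Since $\varphi$ preserves $L$, the symmetries form a finite group. It acts on $\Cl(X)$. The relations among the divisors of the data form an extension of $M$ by the group of divisors of degree zero supported on the special points. For any group $\Gamma$ of symmetries, with stabilizers $\Gamma_p$, this gives
\begin{equation}\label{eq:inv}
\rk\Cl(X)^\Gamma=1+\varepsilon(\Gamma)-\rk M^\Gamma,\qquad
\varepsilon(\Gamma):=|H/\Gamma|+\sum_{p\bmod\Gamma}(|V_p/\Gamma_p|-1).
\end{equation}
The group $\Gamma_0$ of symmetries with $\varphi=1$ permutes arbitrarily those points whose $V_p$ are lattice translates of each other.

We fix $\Gamma\supseteq\Gamma_0$ such that $\Cl(X)^\Gamma$ has rank one and contains an ample class. Thus $\varepsilon(\Gamma)=\rk M^\Gamma$.
\end{setting}

As in the toric case~\cite{Sa}, we distinguish cases by the rank of $M^\Gamma$.

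\begin{lemma}\label{lem:swap}
In Setting~\ref{set:sym} we have $\mu\le2$. Suppose that $v\in V_0$ and $v'\in V_\infty$ have the same multiplicity $l\ge2$, and let $[\delta,\delta+e]\subseteq\Delta$ be a primitive lattice segment. Then $v-v'\notin N$. If $\eta(v-v')\in\ZZ$, then $\eta(v+v'+\delta)=0$.
\end{lemma}

\begin{proof}
If $\mu=3$, consider the differences between the lattice points of each special $V_p$ and its multiple element. They form $\varepsilon(\Gamma)$ orbits, and they positively span $N_\QQ$ by Lemma~\ref{lem:three}. Their orbit sums positively span $N_\QQ^\Gamma$. So $\varepsilon(\Gamma)>\rk M^\Gamma$, a contradiction.

For $0\le\lambda\le1$, the segment from $\hat v$ to $b(v',\delta+\lambda e)$ contains the point
$$
(l-2,\ lv+v'-v+\delta+\lambda e).
$$
If $v-v'\in N$, this gives two lattice points, contradicting $(*)$. If $\eta(v-v')\in\ZZ$, it gives at least one, which must be $0$. So $l=2$ and $\eta(v+v'+\delta)=0$.
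\end{proof}

\begin{proposition}\label{prop:d2}
If $\Gamma=\Gamma_0$, then $X$ is one of Nos.~1--32.
\end{proposition}

\begin{proof}
We have $\varepsilon=2$. By Lemma~\ref{lem:swap}, the multiple points are fixed. As $\rk\Cl(X)\ge2$, there is an orbit of $k\ge2$ reduced points, which carry segments or triangles.

If there is a second such orbit, then $H=\emptyset$, and Lemma~\ref{lem:parity}(ii) determines the data. They are of the type of No.~32. If there is just one and it carries segments, place the at most two other special points at $0$ and $\infty$. Then Proposition~\ref{prop:hyp} applies, with all $\pi_j=0$.

For triangles, we have $H=\emptyset$, $V_0=\{v\}$ and $V_\infty=\{v'\}$, say with $l\ge m$. Take $\Delta=k\conv(0,e_1,e_2)$, and define integers $a_i$ by
$$
lm(v+v')=-(a_1,a_2),\qquad a_1+a_2+a_3=klm.
$$
As $0$ is interior to $L$ and is its only lattice point, we have $0<a_i<l+m$. By the symmetry of the triangle, we may assume $a_1\ge a_2\ge a_3$. All $a_i$ are divisible by $\gcd(l,m)$, so $klm\le3(l+m-\gcd(l,m))$.

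For $m\ge2$ this forces $(l,m)=(3,2)$ and all $a_i=4$. Then $v'\in N$, a contradiction. For $l=m=1$ we get $k=3$ and all $a_i=1$, with the type of No.~30. For $l>m=1$, the condition $v\notin N$ forces $k=2$. If $a_2>l/2$, then $(1,-1,-1)$ lies in the leaf $A_0$, contradicting $(*)$. So $(a_1,a_2,a_3)=(l,l/2,l/2)$, and hence $l=2$. This has the type of No.~31.
\end{proof}

For the types of Nos.~30--38, here and below, we determine the data uniquely. They are identified with the listed equations at the end of the section. From now on we may assume $\varepsilon(\Gamma_0)>2$.

\begin{lemma}\label{lem:red}
Let $\mu=0$, $H=\emptyset$ and $\varepsilon(\Gamma_0)>2$. If no $V_p$ is a triangle, then $X$ is No.~33, 37 or~38.
\end{lemma}

\begin{proof}
If there is a square, split it. Lemma~\ref{lem:parity}(ii) shows that the data are the square and its two sides, with $\Delta$ centred at $0$. This is the type of No.~33.

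Otherwise there are segments in at least three directions. So $s=3$, and Lemma~\ref{lem:parity}(i)(a) gives $L=\frac12\conv(\pm w_1,\pm w_2,\pm w_3)$. Write $w_1=(1,0)$ and $w_2=(c,D)$ with $0\le c<D$. Both $c$ and $c+1$ are coprime to $D$, so $D$ is odd. The area of $L$ is $3D/4$, so Minkowski's theorem gives $D\le5$. For $D=5$, one of the points $(w_i-w_j)/5\in L$ is integral. The remaining cases $(c,D)=(0,1)$ and $(1,3)$ give Nos.~37 and~38.
\end{proof}

\begin{proposition}\label{prop:d1}
If $\rk M^\Gamma=1$, then $X$ is in the table.
\end{proposition}

\begin{proof}
The group acts on $N$ through a reflection $\varphi$. Choose a primitive $e$ with $\varphi e=-e$; then $\eta$ is invariant. Since $\varepsilon=1$, there are two possibilities. Either $H$ and every $V_p$ are single orbits. Or $H=\emptyset$, and there is exactly one orbit $O$ of points whose $V_p$ consist of two $\Gamma_p$-orbits.

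As $\eta$ takes both signs on $L$, we have $H\ne\{\pm e\}$, and for $p\in O$ the two orbits lie at different levels. By $(*)$, each orbit in $H$ or in $V_p$ is a single element or a twin pair.

\emph{Step 1: $\Gamma$ fixes the multiple points.} Otherwise $V_\infty=\varphi V_0+b$, by Lemma~\ref{lem:swap}. Suppose that a reduced $V_p$ contains a twin pair. Choose a selection $\sigma$ that contains one of these twins, some $v\in V_0$ and $v'=\varphi v+b$, and whose entries over $O$ lie in a single $\Gamma$-orbit. Then $\eta(s_\sigma)$ is extremal among all selections, and so it is non-zero. This contradicts Lemma~\ref{lem:swap}. Hence the at most two reduced special points carry segments and form $O$. But then~\eqref{eq:rank} is at most one.

\emph{Step 2: hypersurfaces.} The reduced special points outside $O$ carry twin pairs. Suppose that $H\ne\emptyset$, or that $O$ is one multiple point, or that $O$ is one reduced point and $\mu\le1$. Placing $O$ and the multiple points in $\{0,\infty\}$, we are in Construction~\ref{con:hyp} with $n=3$ and $K\subseteq\Cl(X)^\Gamma$. The reflection reverses all twin pairs, so it exchanges the divisors of $x$ and $y$. Thus $\alpha=\beta$, and Proposition~\ref{prop:hyp} applies.

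\emph{Step 3: two affine charts.} We are left with $H=\emptyset$ and an orbit $O$ of $j$ reduced points, where $j\ge2$ or $\mu=2$. We use Setting~\ref{set:two}. Let $k$ be the number of the other reduced special points. Let $\pi_0,\pi_\infty\in\{0,1\}$ indicate whether $V_0,V_\infty$ are twin pairs. The points of $O$ carry squares, or segments, or translates of one triangle. For triangles, we choose the sign of $\eta$ so that the twin pair is on top.

Let $\nu$ be the difference of the two levels in $V_p$ for $p\in O$. The levels of $L$ range from $-r_-/(l+m)$ to $r_+/(l+m)$, with positive integers $r_\pm$ satisfying
$$
r_++r_-=jlm\nu.
$$
The divisors of the lower orbits over $O$ have an invariant, hence ample, sum. The same holds for the upper orbits. The two complements are affine. By Lemma~\ref{lem:hyp}, they are quotients by groups of orders $r_\pm$ of
$$
xy=f_\pm:=z^{\pi_0}u^{\pi_\infty}F_{k_\pm}(z^l,u^m).
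$$
Here $k_\pm$ equals $k+j$ if the orbit retained over $O$ is a twin pair, and $k$ otherwise. The lemma applies because $f_\pm=1$ would imply $\varepsilon(\Gamma_0)\le2$. We have $\deg z^l=\deg u^m$, and $\deg x=\deg y$ as in Step~2. So (T1) and (T2) give:
\begin{itemize}
\item[(A)] If $f_\pm$ has at least two factors, then $r_\pm\le2$. If moreover $\pi_0=1$ and $r_\pm=2$, then $\deg z=0$, so $\pi_\infty=0$ and $m$ is even.
\item[(B)] If $f_\pm=z$, then $\deg u=-\deg x$, so $r_\pm$ divides $2l+m$.
\item[(C)] If $f_\pm=z^l-u$, then $\deg z=-\deg x$, so $r_\pm$ divides $l+2$.
\end{itemize}
For triangles with $f_-=z$, the row of $L$ at level zero has length $(m+r_-)/(l+m)<2$. In that case $r_-$ is a \emph{proper} divisor of $2l+m$.

\emph{Step 4: $\mu=0$.} By Lemma~\ref{lem:red}, we may assume that $O$ carries triangles $\{0,w,w+e\}$. Then $s=3$, and $\varepsilon(\Gamma_0)>2$ gives $j=2$ and $k=1$. Lemma~\ref{lem:parity}(i)(b), applied to $w,w,e$ and to $w+e,w+e,e$, leaves only one position for $\Delta$. This is the type of No.~34.

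\emph{Step 5: $\mu=2$.} If $\Delta$ is a segment, then $\varepsilon(\Gamma_0)>2$ forces $\pi_0=\pi_\infty=1$. By (A), $r_\pm=1$, contradicting $r_++r_-\ge4$. If $\Delta$ is a square, Lemma~\ref{lem:square} shows that $V_0$ and $V_\infty$ are points. They represent the two non-zero classes of $\frac12N/N$ other than that of the centre of $\Delta$. Since the rank is at least two, the square belongs to a single point. This is the type of No.~35.

By Lemma~\ref{lem:square}, the remaining case is $\Delta=\conv((0,0),(0,1),(1,1))$, with $e=(1,0)$. By~\eqref{eq:rank} and (A), exactly one of $V_0,V_\infty$ is a twin pair, say $V_0$. Then $r_+\le2$, and $r_-=lm-r_+$ is a proper divisor of $2l+m$. This gives $(2l-1)(m-1)\le5$, so $(l,m,r_-)$ is $(2,2,2)$ or $(3,2,4)$.

Let $v$ be the twin with the smaller first coordinate. The bottom row of $L$ is symmetric, so $lm(v+v')=(-(r_-+m)/2,-r_-)$. After a translation we obtain $2v'=(-1,0)$ and $lv=(0,1-l)$. For $l=2$ this uses that both twins are multiple, and it is the type of No.~36. For $l=3$, the lattice point
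$$
\tfrac14\bigl((3,0,-2)+(3,1,-2)+(-2,-1,0)\bigr)=(1,0,-1)
$$
violates $(*)$.

\emph{Step 6: $\mu=1$ does not occur.} Here $m=1$, $j\ge2$ and $j+k\le3$. Splitting excludes squares. Also $k+\pi_0\ge1$, and (A) excludes $k=\pi_0=1$. If $O$ carries segments, then $\varepsilon(\Gamma_0)>2$ shows that they are two non-parallel ones, $w$ and $\varphi w$.

Let $\pi_0=1$ and $k=0$. For triangles, we have $r_+=1$, and $r_-=jl-1$ is too large to be a proper divisor of $2l+1$. For segments, two divisors of $2l+1$ add up to $2l\nu$. Two proper divisors are too small. If one of them is $2l+1$, the other is $2l-1$, which is not a divisor.

Let $\pi_0=0$, $k=1$ and $j=2$. For triangles, let $w,\varphi w$ denote the two slanted edges. Write $w-\varphi w=\pm ce$ with $c\ge1$. Suppose that one of $r_\pm$ equals $l+2$. Then the row of $L$ at level $\pm1$ has length $(l+c/\nu)/(l+1)$, so $c<\nu$. From $2l\nu\le2(l+2)$ we get $\nu=2$ and $c=1$. But $w+\varphi w=2w\mp e$ is then an invariant vector of level four. It is therefore divisible by two, which is absurd.

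So $r_\pm\le(l+2)/2$, which forces $l=2$, $\nu=1$ and $r_\pm=2$. The middle row of $\Delta$ now contradicts Remark~\ref{rem:centre}.
\end{proof}

\begin{proposition}\label{prop:d0}
If $M^\Gamma=0$, then $X$ is in the table.
\end{proposition}

\begin{proof}
Now $H=\emptyset$, and each $\Gamma_p$ is transitive on $V_p$. The centroids $o_p$ of the $V_p$ have an invariant sum, so $\sum o_p=0$. The image of $\Gamma$ in $\mathrm{GL}(N)$ contains a rotation of order two or three.

\emph{Case 1: there is a rotation $\omega$ of order three.} Write $N=\{x\in\ZZ^3;\ \sum x_i=0\}$, with $\omega$ permuting the coordinates. Put $\theta_i:=e_i-\frac13(1,1,1)$ and $\Theta:=\conv(\theta_1,\theta_2,\theta_3)$. Let $\kappa$ be the class of $\theta_1$ modulo $N$; it has order three.

A lift of $\omega$ whose order is a power of three fixes the multiple points. So a multiple $V_p$ is a point of multiplicity three or a triangle. For a triangle, apply (T1) to the empty tetrahedron $\conv(0,\hat v;\ v\in V_p)$. By the cyclic symmetry, all sums of two degrees vanish, so the multiplicity is two. Thus $V_p-o_p$ spans $\pm\frac12\Theta$. By transitivity, a reduced triangle is a translate of $\pm\Theta$. In all these cases $o_p$ has class $\pm\kappa$. The class is $-\kappa$ for the shapes $\Theta$ and $-\frac12\Theta$.

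If some reduced special $V_p$ is not a triangle, then there are three segments $w,\omega w,\omega^2w$. For $\mu=0$ we have $s=3$, and Lemma~\ref{lem:red} applies. For $\mu=1$, the centre of $\Delta$ is integral while $o_0$ is not, a contradiction.

So let all reduced special $V_p$ be triangles. If $s=4$, then $\mu=1$ by Lemmas~\ref{lem:parity} and~\ref{lem:square}, and each of the classes $\pm\kappa$ occurs twice. Up to sign, $L$ is $\frac34(2\Theta+(-\Theta))$ or $\frac23(\frac52\Theta+(-\Theta))$. Both contain $(1,-1,0)$, which is impossible.

Hence $s=3$, and all three classes agree, say with $-\kappa$. Since $\varepsilon(\Gamma_0)>2$, we may assume that $V_0$ has the shape $-\frac12\Theta$. If $\mu=2$, then $V_\infty$ is a point, by Lemma~\ref{lem:swap}. Apply the shear $(n,x)\mapsto(n,x-no_0)$. Then $(1,\theta_1)$ is a lattice point, and two of the $\hat v$ become $a=(2,-\theta_2)$ and $a'=(2,-\theta_3)$. Among the $b(v',\delta)$ we find $b=(-1,2\theta_1)$ if $\mu=1$, and $b=(-3,3\theta_1)$ if $\mu=2$. Accordingly, $(1,\theta_1)$ equals $(a+a'+b)/3$ or $(2a+2a'+b)/5$, contradicting $(*)$.

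\emph{Case 2: there is no rotation of order three.} Then some symmetry has $\varphi=-1$, and transitivity excludes triangles. So $\Delta$ is a sum of segments. For $\mu=0$, Lemma~\ref{lem:red} applies.

Suppose that this symmetry exchanges two multiple points. Then $o_0+o_\infty\in N$, and $o_0+o_\infty+\Delta$ is a lattice polygon or segment centred at $0$. As $\tau\ge1$, it lies in $C$, which is impossible. So each multiple $V_p$ is symmetric about $o_p\in\frac12N$. The lattice point $(2,2o_p)$ lies in $\conv(0,\hat v;\ v\in V_p)$, and $(*)$ gives $V_p=\{o_p\}$. For $\mu=2$, Lemma~\ref{lem:square} now gives the data of No.~35, as before.

For $\mu=1$, the rank condition and Proposition~\ref{prop:four} show that splitting yields exactly three segments $w_i$. Thus $L=\conv(\frac13\sum\pm w_i)$. There is a non-trivial relation $\sum\epsilon_iw_i\in3N$ with $\epsilon_i\in\{0,\pm1\}$. A third of it lies in $L$, so $\sum\epsilon_iw_i=0$. If no $\epsilon_i$ vanishes, then the centre $-o_0$ of $\Delta$ is integral, a contradiction. So two of the $w_i$ are parallel. Since $\varepsilon(\Gamma_0)>2$, the reduced sets are a square and one of its sides. The reflection that negates this side and fixes the other is a symmetry, and together with $\Gamma_0$ it gives $\varepsilon=1$. So Proposition~\ref{prop:d1} applies.
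\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $X$ be $G$-Fano. By~\cite{BHHN}, we may assume $\rk\Cl(X)\ge2$. The torus $T$ is maximal in the linear algebraic group $\Aut(X)$. Maximal tori are conjugate under the identity component, which acts trivially on $\Cl(X)$. So the normalizer of $T$ has the same invariants as $\Aut(X)$, and these are rationally spanned by $K_X$. The normalizer acts through symmetries. The full symmetry group fixes the sum of all divisors of the data, which is a non-torsion class. It therefore satisfies Setting~\ref{set:sym}, and Propositions~\ref{prop:d2}, \ref{prop:d1} and~\ref{prop:d0} apply.

Conversely, adjunction shows that the listed varieties are Fano of the stated degrees. In Nos.~1--29, the polynomial $f$ is reduced, so the points with trivial stabilizer are smooth or isolated $cA$ points. The points $P_x$ and $P_y$ satisfy (T1). The other points with non-trivial stabilizer have $x=y=u=0$ in Nos.~9, 10, and $x=y=z=0$ in Nos.~14--19, 23 and 26--29. They are finite in number and satisfy (T1) or (T2a).

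Nos.~30--36 have finitely many singular points. After eliminating a variable where necessary, each has the form $xy=g(z,u)$ with $g$ reduced, or is a quotient of order two as in (T1) or (T2a). No.~37 is smooth, and No.~38 has six points of type $\frac13(1,1,2)$. So all listed varieties are terminal.

The types are read off from the fibres of the quotient map to $\PP^1$. This map is $M_+/M_-$ for Nos.~1--29. It is $t/u$ for No.~30, $t^2/u$ for No.~31, $u/w$ for Nos.~32--34 and $u^2/w^2$ for Nos.~35, 36. For Nos.~37, 38 it is given by the three terms of the incidence relation. In every case there are at least three special points, so the varieties are not toric. No two lines have the same type and the same degree, so different lines are not isomorphic.

By~\eqref{eq:inv}, the following automorphisms generate finite groups with invariant class group of rank one:
\begin{itemize}
\item $x\leftrightarrow y$ for Nos.~1--19 and 36;
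\item $t\mapsto\zeta t$ for Nos.~20 and 30, and $u\mapsto-u$ for Nos.~21--29 and 31;
\item $x\leftrightarrow y$ and $z\leftrightarrow t$ for Nos.~32, 33 and 35;
\item $x\leftrightarrow y$ and $w\mapsto-w$ for No.~34;
\item the duality of flags for Nos.~37 and 38.
\end{itemize}

Finally, outside the scope of Proposition~\ref{prop:hyp} we found nine sets of data, with the types of Nos.~30--38. The listed varieties Nos.~30--38 are $G$-Fano and differ from Nos.~1--29 and from each other. So they realize exactly these data. Only No.~32 has four special points, and $\lambda$ accounts for all their positions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:field}]
By the Lefschetz principle, the results above hold over $\overline\Bbbk$. If $X_{\overline\Bbbk}$ is not toric, the Galois group normalizes the torus and acts on the data by symmetries. Its invariants in $\Cl(X_{\overline\Bbbk})_\QQ$ are $\Cl(X)_\QQ=\QQ K_X$. So the first paragraph of the preceding proof applies.

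Conversely, let $X$ be a listed complex variety and $G$ the finite group given above; it normalizes $T$. Choose a Galois extension $\Bbbk'/\Bbbk$ of fields containing $\CC$, with group $G$. The quotient of $X_{\Bbbk'}$ by the diagonal action of $G$ is a form of $X$ over $\Bbbk$. Its class group has rank one, and the corresponding twist of $T$ acts effectively on it.
\end{proof}

\end{document}
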